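\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Augmented base loci via generic fibers]{Augmented base loci and restricted volumes via generic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Boucksom, Cacciola and Lopez: the restricted volume of a line bundle is zero on each irreducible component of its augmented base locus, and this locus is exactly where the Kodaira maps of sufficiently divisible multiples fail to be embeddings. By passing to a generic fiber, both are reduced to the absence of isolated points in the augmented base locus, which is a direct consequence of Serre vanishing. The proof applies to all projective varieties, normal or not, over any field.
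\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a projective variety over a field, $L$ a line bundle on $X$, and $A$ an ample line bundle. The \emph{stable base locus} and the \emph{augmented base locus} of $L$ are the closed sets
$$
\B(L):=\bigcap_{m\ge1}\Bs(mL),\qquad \B_+(L):=\bigcap_{m\ge1}\B(mL-A).
$$
The second one, which goes back to \cite{n,elmnp1}, is independent of $A$ and measures how far $L$ is from being ample. This note is about two descriptions of it, both obtained by Boucksom, Cacciola and Lopez \cite{bcl} for normal varieties over an algebraically closed field.

The first involves the Kodaira maps $\Phi_m:X\dashrightarrow\PP H^0(X,mL)$, which are morphisms on $X\setminus\B(L)$ when $m$ is sufficiently divisible.

\begin{thmA}
Let $X$ be a projective variety over a field and $L$ a big line bundle on $X$. Among the open subsets of $X\setminus\B(L)$ that $\Phi_m$ maps isomorphically onto their image for all sufficiently divisible $m$, there is a largest one, namely $X\setminus\B_+(L)$.
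\end{thmA}

The second involves the growth of sections along subvarieties. If $Z\subseteq X$ is a subvariety of dimension $d$, write $H^0(X|Z,mL)$ for the space of restrictions to $Z$ of global sections of $mL$. The \emph{restricted volume} of $L$ on $Z$ is
$$
\vol_{X|Z}(L):=\limsup_{m\to\infty}\frac{d!}{m^d}\dim H^0(X|Z,mL).
$$

\begin{thmB}
Let $X$ be a projective variety over a field and $L$ any line bundle on $X$. Then $\vol_{X|Z}(L)=0$ whenever $Z$ is an irreducible component of $\B_+(L)$, and
$$
\B_+(L)=\bigcup_{\vol_{X|Z}(L)=0}Z.
$$
\end{thmB}

For smooth complex varieties, Theorem B is due to Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa \cite[Thm C]{elmnp2}, who used Fujita approximation and separation of jets. The much shorter proof in \cite{bcl}, later adapted to real divisors in \cite{lop}, is the simplest earlier one that we know. It takes place on the normalized blow-ups of the base ideals of the $mL$, and has four ingredients:
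\begin{itemize}
\item[(i)] the formula of \cite[Prop. 2.3]{bbp} for the behavior of $\B_+$ under birational morphisms, which depends on the negativity lemma;
\item[(ii)] Zariski's main theorem;
\item[(iii)] an Iitaka-type estimate, proved by cutting with very general divisors over an uncountable extension of the base field;
\item[(iv)] the fact that $\B_+(L)$ has no isolated points \cite[Prop. 1.1]{elmnp2}, deduced from a theorem of Zariski \cite{z}.
\end{itemize}

Our observation is that (iv), which serves in \cite{bcl} only to rule out $\dim Z=0$, is enough by itself if one applies it over a function field. Suppose that ratios of sections of multiples of $L$ give $d=\dim Z$ algebraically independent functions on a component $Z$ of $\B_+(L)$. Once these functions are adjoined to the base field, $Z$ becomes an isolated point, and so drops out of the augmented base locus. Clearing denominators then shows that $Z$ was not in $\B_+(L)$ to begin with. We also prove (iv), in a few lines, so the only substantial result that we quote is Serre vanishing.

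As in \cite{bcl}, the results concern a fixed line bundle. We do not recover the continuity theorem \cite[Thm 5.7]{elmnp2}, nor Nakamaye's numerical description of $\B_+(L)$ for nef $L$, for which see \cite{n,cmm,bir}.

\section{Algebraically independent functions on a component of $\B_+(L)$}
The base field $k$ is arbitrary. Varieties are integral separated schemes of finite type over the base field, subvarieties are closed, and points need not be closed. From now on $L$ is a line bundle on a projective variety $X$, and $A$ is very ample. Since $A$ is globally generated, we have
$$
\Bs(qmL-A)\subseteq\Bs\big(q(mL-A)\big)\subseteq\Bs(mL-A)
$$
for all $q,m\ge1$. Thus $\B_+(L)=\bigcap_m\Bs(mL-A)$, and, as $X$ is noetherian,
\begin{equation}\label{equ:bs}
\B_+(L)=\Bs(mL-A)\quad\text{for all sufficiently divisible } m.
\end{equation}

Regular functions $f_1,\dots,f_e$ on an open set $U\subseteq X$ will be called \emph{independent on} a subvariety $Z$ if $Z$ meets $U$ and their restrictions to $Z\cap U$ are algebraically independent over $k$. This forces $e\le\dim Z$. We allow $e=0$. Both theorems will follow from the next statement.

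\begin{prop}\label{prop:key}
Let $s\in H^0(X,aL)$ with $a\ge1$, and set $U:=\{s\ne0\}$. If $f_1,\dots,f_e\in\cO(U)$ are independent on an irreducible component $Z$ of $\B_+(L)$, then they are independent on some subvariety $T\subsetneq Z$. In particular, $e<\dim Z$.
\end{prop}

We first treat isolated points.

\begin{lemma}\label{lem:isol}
The augmented base locus of a line bundle on a projective variety over any field has no isolated point.
\end{lemma}

\begin{proof}
By \eqref{equ:bs} we can choose $N=mL-A$ with $\Bs(N)=\B_+(L)$. Let $\sigma_1,\dots,\sigma_l$ be a basis of $H^0(X,N)$, and $\fb$ the base ideal of $N$. The $\cO_X$-algebra $\bigoplus_{n\ge0}\fb^n(nN)$ is generated by the $\sigma_i$, so its relative spectrum is a closed subscheme $C$ of $X\times\Aff^l$. Hence $C$ is projective over the affine scheme $\Aff^l$, and the pull-back $A_C$ of $A$ is relatively very ample. By Serre vanishing over a noetherian ring \cite[Thm III.5.2]{h}, we can fix $r\ge1$ with $H^1(C,rA_C)=0$. Since $C\to X$ is affine, this says that
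$$
H^1\big(X,\fb^n(nN+rA)\big)=0\quad\text{for all } n\ge0.
$$
Take $n=r+1$, so that $nN+rA=nmL-A$, and let $V$ be the subscheme defined by $\fb^n$. The restriction map
$$
H^0(X,nmL-A)\to H^0\big(V,(nmL-A)|_V\big)
$$
is then surjective. An isolated point $x$ of $\B_+(L)$ would be a connected component of $V$, so the right-hand side would contain a section not vanishing at $x$. Lifting it gives $x\notin\Bs(nmL-A)$, which contradicts $x\in\B_+(L)$.
\end{proof}

\begin{rem}
As recalled above, Lemma \ref{lem:isol} is known \cite[Prop. 1.1]{elmnp2} as a consequence of Zariski's theorem on finite base loci, and the two devices in its proof are also classical. Treating all powers of an ideal at once through the Rees algebra goes back to Grothendieck \cite[\S 3.3]{ega}; see \cite{ch} for finer results on their regularity. Sections are lifted from a thickening in a similar way, in the nef case, in \cite{cmm,bir}.
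\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $F$ be the generic fiber of
$$
f=(f_1,\dots,f_e):U\to\Aff^e=\Spec k[t_1,\dots,t_e].
$$
It is a variety over $K:=k(t_1,\dots,t_e)$. Topologically, it is the subspace of $U$ consisting of the points $x$ such that the $f_i$ are independent on $\overline{\{x\}}$. In particular it contains the generic point $z$ of $Z$. Suppose that the conclusion fails, that is, $F\cap Z=\{z\}$.

Take the closure of the graph of $f$ in $X\times\Aff^e$, and let $Y$ be its generic fiber over $\Aff^e$, with projection $\pi:Y\to X$. Then $Y$ is a projective variety over $K$ which contains $F=\pi^{-1}(U)$ as an open subset. As $Y$ is closed in $X\times_k\Spec K$, the line bundle $\pi^*A$ is very ample, and pulling back sections gives
$$
\B_+(\pi^*L)\subseteq\pi^{-1}\big(\B_+(L)\big).
$$
The point $z\in F$ is isolated in the right-hand side, because $\B_+(L)$ agrees with $Z$ near $z$ and $F\cap Z=\{z\}$. By Lemma \ref{lem:isol}, applied over $K$, it cannot belong to the left-hand side. So for some $m\ge1$ there is a section $\tau$ of $\pi^*(mL-A)$ with $\tau(z)\ne0$.

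We now clear denominators. Taking sections commutes with localization on the base \cite[Prop. III.9.3]{h}, so
$$
H^0\big(F,\pi^*(mL-A)\big)=H^0(U,mL-A)\otimes_{k[t_1,\dots,t_e]}K.
$$
After multiplying $\tau$ by a non-zero element of $K$, we may therefore assume that $\tau|_F$ comes from a section $\tau'\in H^0(U,mL-A)$. Since $U=\{s\neq0\}$, the product $s^q\tau'$ extends to $X$ for $q\gg0$ \cite[Lem. II.5.14]{h}. We have found a global section of $(m+qa)L-A$ that does not vanish at $z$, which contradicts $z\in\B_+(L)$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem A}
One inclusion is standard. For $m$ as in \eqref{equ:bs}, the sections of $mL-A$ have no common zero on $X\setminus\B_+(L)$, while those of $A$ embed $X$. Their products are sections of $mL$ that define an embedding of $X\setminus\B_+(L)$, so $\Phi_m$ is defined on this open set and embeds it as well.

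Conversely, suppose that $\Phi_m$ embeds an open subset of $X\setminus\Bs(mL)$ that meets an irreducible component $Z$ of $\B_+(L)$. Choose $s\in H^0(X,mL)$ with $s|_Z\ne0$. The ratios $u/s$ with $u\in H^0(X,mL)$ are regular on $\{s\ne0\}$, and their restrictions generate the function field of $Z$. Hence $\dim Z$ of them are independent on $Z$, contrary to Proposition \ref{prop:key}. \qed

\subsection{Proof of Theorem B}
Let $Z$ be an irreducible component of $\B_+(L)$. As in \cite[Prop. 2.1]{bcl}, where the idea is credited to \cite{dp}, we bound $H^0(X|Z,mL)$ by restricting to a smaller subvariety. Here Proposition \ref{prop:key} supplies that subvariety directly.

We may assume that $s|_Z\ne0$ for some $s\in H^0(X,aL)$ with $a\ge1$, since otherwise all the spaces $H^0(X|Z,mL)$ are zero. Set $U:=\{s\neq0\}$, and choose $f_1,\dots,f_e\in\cO(U)$ independent on $Z$, with $e$ maximal. By Proposition \ref{prop:key}, they are independent on a subvariety $T\subsetneq Z$. We claim that, for every $m\ge1$, the restriction map
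$$
H^0(X|Z,mL)\to H^0(T,mL|_T)
$$
is injective.

Let $u\in H^0(X,mL)$ with $u|_Z\ne0$, and put $g:=u^a/s^m\in\cO(U)$. By maximality of $e$, there are polynomials $P_j\in k[t_1,\dots,t_e]$, not all zero, such that
$$
P_0(f)+P_1(f)\,g+\dots+P_n(f)\,g^n=0\quad\text{on } Z\cap U.
$$
As $Z$ is integral and $g$ is non-zero on it, we can divide by a power of $g$ and assume that $P_0\ne0$. Then $P_0(f)$ is not identically zero on $T\cap U$, and the relation shows that neither is $g$. Thus $u|_T\ne0$, which proves the claim.

Choosing $c\ge1$ such that $(cA-L)|_T$ has a non-zero section, we get
$$
\dim H^0(X|Z,mL)\le h^0(T,mL|_T)\le h^0(T,mcA|_T)=O(m^{\dim T}).
$$
Since $\dim T<\dim Z$, this gives $\vol_{X|Z}(L)=0$.

To obtain the formula for $\B_+(L)$, it remains to recall why $\vol_{X|Z}(L)>0$ for a subvariety $Z\not\subseteq\B_+(L)$. By \eqref{equ:bs}, there are $m\geq1$ and $\sigma\in H^0(X,mL-A)$ with $\sigma|_Z\ne0$. Multiplication by $\sigma^p$ embeds $H^0(X|Z,pA)$ in $H^0(X|Z,pmL)$. For $p\gg0$ the first space is all of $H^0(Z,pA|_Z)$, whose dimension is a polynomial in $p$ of degree $\dim Z$. Hence $\vol_{X|Z}(L)>0$. \qed

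\begin{thebibliography}{ELMNP2}

\bibitem[Bir]{bir} C. Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. \textbf{368} (2017), 905--921.

\bibitem[BBP]{bbp} S. Boucksom, A. Broustet, G. Pacienza, \emph{Uniruledness of stable base loci of adjoint linear systems via Mori theory}, Math. Z. \textbf{275} (2013), 499--507.

\bibitem[BCL]{bcl} S. Boucksom, S. Cacciola, A. F. Lopez, \emph{Augmented base loci and restricted volumes on normal varieties}, Math. Z. \textbf{278} (2014), 979--985; arXiv:1305.4284.

\bibitem[CMM]{cmm} P. Cascini, J. McKernan, M. Musta\c{t}\u{a}, \emph{The augmented base locus in positive characteristic}, Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 79--87.

\bibitem[Ch]{ch} M. Chardin, \emph{Powers of ideals and the cohomology of stalks and fibers of morphisms}, Algebra Number Theory \textbf{7} (2013), 1--18.

\bibitem[DP]{dp} L. Di Biagio, G. Pacienza, \emph{Restricted volumes of effective divisors}, Bull. Soc. Math. France \textbf{144} (2016), 299--337.

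\bibitem[ELMNP1]{elmnp1} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[ELMNP2]{elmnp2} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem[EGA]{ega} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[H]{h} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[Lo]{lop} A. F. Lopez, \emph{Augmented base loci and restricted volumes on normal varieties, II: The case of real divisors}, arXiv:1405.6910.

\bibitem[N]{n} M. Nakamaye, \emph{Stable base loci of linear series}, Math. Ann. \textbf{318} (2000), 837--847.

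\bibitem[Z]{z} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. (2) \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
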